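\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The blow-ups of a normal singularity along reflexive modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}

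\begin{abstract}
We determine which normal modifications of a normal surface singularity are blow-ups of maximal Cohen--Macaulay modules. They are those whose exceptional divisors all have non-positive discrepancy, in a sense that requires no Gorenstein hypothesis. The minimal resolution is always one of them. In characteristic zero, the criterion extends to reflexive sheaves in any dimension, and every normal quasi-projective variety is resolved by blowing up a single reflexive sheaf.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Blow-up of a module.}

Let $X$ be a normal variety. A \emph{modification} of $X$ is a projective birational morphism $\pi:Y\to X$ with $Y$ integral. Let $M$ be a coherent sheaf of rank $r\geq1$ on $X$. Among the modifications on which the pull-back of $M$ becomes locally free modulo torsion, there is one that all the others dominate. It is called the \emph{blow-up of $M$} and is denoted by $\Bl_{M}X$ \cite{RG}. It coincides with the blow-up of the \emph{norm} of $M$, which is the fractional ideal
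\[
\Vert M\Vert=\Bigl(\bigwedge\nolimits^{r}M\Bigr)\big/\textup{torsion},
\]
see \cite{OZ} and \cite[Theorem 3.3]{Vi}.

Any modification of a quasi-projective variety is the blow-up of some ideal. If $M$ is required to be \emph{reflexive}, this is no longer true. On a normal surface the reflexive modules are the maximal Cohen--Macaulay ones, so a smooth surface has no non-trivial blow-up of this kind. The purpose of this article is to decide which normal modifications are blow-ups of reflexive sheaves.

\subsection*{Reflexive modules and exceptional divisors.}

For surfaces, this is the question of how far the geometric McKay correspondence reaches. Gonzalez-Sprinberg and Verdier \cite{GSV} and Artin and Verdier \cite{AV} matched the non-free indecomposable reflexive modules of a rational double point with the curves of its minimal resolution. Esnault \cite{Es} and Wunram \cite{Wu} extended the theory to rational singularities. On their way to the conjectures of Curto and Morrison on flops \cite{CM}, Gustavsen and Ile \cite{GI} solved our problem in the rational case: the blow-ups of reflexive modules are then exactly the partial resolutions dominated by the minimal one.

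Beyond rational singularities, only particular families of modules have been understood. Kahn \cite{Ka} studied minimally elliptic singularities, and the modules of rank one on them are classified in \cite{NR}. Hara, Sawada and Yasuda \cite{HSY} computed blow-ups of Frobenius direct images on simple elliptic singularities. Fern\'andez de Bobadilla and Romano-Vel\'azquez \cite{FR} raised the general problem of characterizing exceptional divisors in terms of reflexive modules. They proved that, on a Gorenstein singularity, the indecomposable \emph{special} modules correspond to the divisors of discrepancy zero. Romano-Vel\'azquez \cite{RV} then showed that the blow-up of such a module is normal, and described the normalized blow-up of any given reflexive module through its Chern class. These results leave open which divisors and which modifications occur. To our knowledge, it was not even known whether the minimal resolution always does.

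The answer involves the following integer. Let $E$ be a prime divisor on a normal modification $Y$ of $X$. The generic point $x$ of its image in $X$ is called its \emph{center}. The elements of the stalk $\omega_{X,x}$ of the canonical sheaf are rational forms of top degree on $Y$, and we set
\begin{equation}
a(E)=\min\left\{ \ord_{E}(\beta)\ :\ \beta\in\omega_{X,x},\ \beta\neq0\right\} .\label{eq:a}
\end{equation}
This number depends only on the valuation $\ord_{E}$. If $K_{X}$ is Cartier at $x$, it is the discrepancy of $E$. In general, it is obtained by pulling back $\omega_{X}$ as a fractional ideal, in the manner of de Fernex and Hacon \cite{dFH}. It cannot be replaced by the numerical discrepancy, as Example \ref{ex:rational} shows.

We proceed in four steps.
\begin{enumerate}
\item On a surface, duality turns the reflexivity of a module into a lifting property for $2$-forms along a curve that represents its Chern class. This property fails if the curve crosses a divisor with $a(E)>0$.
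\item Conversely, let $I$ be a complete ideal whose Rees divisors satisfy $a(E)\leq0$. We prove that the adjoint module of $I$ is contained in $I\omega_{X}$. It follows that $I$ is the norm of the dual of its first syzygy.
\item The lifting property, applied to the canonical module itself, shows that $a(E)\leq0$ for every curve of the minimal resolution.
\item Over the points of codimension at least three, a vanishing theorem shows that the construction of the second step meets no obstruction.
\end{enumerate}
They lead to the following statement.

\begin{thm*}
Let $X$ be a normal quasi-projective variety over an algebraically closed field. Assume that the characteristic is zero or that $X$ is a surface. For a normal modification $Y\to X$, the following conditions are equivalent.
\begin{enumerate}
\item $Y$ is the blow-up of a reflexive sheaf on $X$.
\item $Y$ is the normalization of the blow-up of a reflexive sheaf on $X$.
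\item Every prime divisor $E$ of $Y$ whose center has codimension two in $X$ satisfies $a(E)\leq0$.
\end{enumerate}
Moreover, $X$ has a resolution of singularities that satisfies these conditions. If $X$ is a surface, its minimal resolution does.

The same statements hold for the spectrum of the local ring of any normal complex surface singularity.
\end{thm*}

The implication (2)$\Rightarrow$(3) holds in any dimension and characteristic. The theorem does not say which \emph{non-normal} modifications occur, and some do \cite{RV}. In dimension at least three, the sheaves that we construct are reflexive but need not be Cohen--Macaulay.

Section \ref{sec:full} is local and two-dimensional. It determines the first Chern classes of reflexive modules on an arbitrary normal surface singularity. Section \ref{sec:blow} deduces the theorem, together with a description of the complete ideals that are norms of reflexive sheaves. Section \ref{sec:ex} contains examples.

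\section{Full sheaves on a resolution of a surface singularity.}\label{sec:full}

In this section, $(A,\mm)$ is an excellent normal local domain of dimension two that contains an infinite field $k$ and has a dualizing module $\omega$. This covers the local rings of normal complex surface germs. It also covers the local rings of normal varieties at points of codimension two, and for this reason we make no assumption on the residue field.

Let $\pi:Y\to\Spec A$ be a \emph{resolution}, that is, a modification with $Y$ regular. Any modification is dominated by a resolution \cite{Li}. The closed fibre $F$ contains all the closed points of $Y$, and we identify $Y\setminus F$ with $U=\Spec A\setminus\{\mm\}$. The sheaf $\omega_{Y}=\pi^{!}\omega$ is invertible, and $H^{0}(U,\omega_{Y})=\omega$. We denote its divisor class by $K$, and we write $H^{i}(\cdot)$ for $H^{i}(Y,\cdot)$.

We use three classical facts, for which we refer to \cite{Li} and \cite[\S2.2 and \S10.1]{Kol}:
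\begin{itemize}
\item the intersection form on the exceptional curves is negative definite;
\item $H^{1}(\omega_{Y})=0$;
\item there is a minimal resolution, and on it $K\cdot E\geq0$ for every exceptional curve $E$.
\end{itemize}

\begin{defn}\label{def:basic}
The following notation is used throughout the section.
\begin{enumerate}
\item For an exceptional curve $E$, the integer $a(E)$ is the least order along $E$ of an element of $\omega$, seen as a rational section of $\omega_{Y}$. For the local ring of a variety, this agrees with (\ref{eq:a}).
\item We write
\[
\sum_{E}a(E)E=P-B,
\]
where $P$ and $B$ are effective and have no common component. Thus
\[
\omega=H^{0}(\omega_{Y}(B-P))=H^{0}(\omega_{Y}(B)),
\]
and $\omega$ generates $\omega_{Y}(B-P)$ outside a finite set $\Sigma\subset F$.
\item An effective divisor $D$ on $Y$ is \emph{horizontal} if it contains no exceptional curve. It is then finite over $\Spec A$, hence affine.
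\item A vector bundle $V$ on $Y$ is \emph{full} if $V\simeq(\pi^{*}M)^{\vee\vee}$ for a reflexive $A$-module $M$ \cite{Es,Ka}. In that case $M\subset H^{0}(V)\subset H^{0}(U,V)=M$. Hence $V$ is full if and only if $H^{0}(V)$ is reflexive and generates $V$ outside a finite set.
\end{enumerate}
\end{defn}

Two elementary remarks will be used repeatedly. First, suppose that finitely many sections generate a bundle $V$ of rank $r$ at each point of a finite set. Since $k$ is infinite, $r$ general $k$-linear combinations of them form a basis of $V$ at each of these points.

Second, let $\CC$ be the cokernel of a map between bundles of the same rank whose determinant defines a horizontal divisor $D$. Then $\CC$ is an $\OO_{D}$-module with support $D$, and it has depth one at the closed points of $D$. Therefore
\begin{equation}
\begin{array}{l}
\CC\textup{ is generated by its global sections, and}\\
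\textup{two local sections of }\CC\textup{ that agree outside }F\textup{ are equal.}
\end{array}\label{eq:H}
\end{equation}
The same holds for any twist of $\CC$ by a line bundle.

\begin{thm}\label{thm:local}
Let $Y$ be a resolution of $\Spec A$.
\begin{enumerate}
\item \label{p:necessary}If $V$ is a globally generated full sheaf, then $\det V\cdot E=0$ for every exceptional curve $E$ with $a(E)>0$.
\item \label{p:rank}Let $L$ be a line bundle generated by sections $s_{0},\dots,s_{r}$, with $r\geq1$. Define a bundle $Q$ of rank $r$ and determinant $L$ by
\[
0\to L^{-1}\xrightarrow{(s_{0},\dots,s_{r})}\OO_{Y}^{r+1}\to Q\to0.
\]
Then $Q$ is full if and only if
\begin{equation}
H^{0}(L\otimes\omega_{Y})\subset s_{0}\,\omega+\cdots+s_{r}\,\omega\label{eq:adjoint}
\end{equation}
in $H^{0}(U,L\otimes\omega_{Y})$. Every globally generated bundle of rank $r$ is of the form $Q$.
\item \label{p:sufficient}Let $L$ be a globally generated line bundle such that $L\cdot E=0$ whenever $a(E)>0$. Then
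\[
H^{0}(L\otimes\omega_{Y})\subset H^{0}(L)\cdot\omega.
\]
\item \label{p:minimal}If $Y$ is the minimal resolution, then $a(E)\leq0$ for every exceptional curve $E$. Moreover, $\omega_{Y}\subset\omega\cdot\OO_{Y}$.
\item \label{p:chern}If $Y$ is the minimal resolution, a line bundle is the determinant of a full sheaf if and only if it is isomorphic to $\OO_{Y}(D)$ with $D$ horizontal.
\end{enumerate}
\end{thm}

Properties (\ref{p:necessary}), (\ref{p:rank}) and (\ref{p:sufficient}) combine as follows. \emph{A line bundle $L$ is the determinant of a globally generated full sheaf if and only if it is globally generated and has degree zero on the curves with $a(E)>0$.} The ranks that occur for a given $L$ are those allowed by (\ref{eq:adjoint}).

The proof relies on two consequences of duality. Neither is essentially new, but we need them over an arbitrary residue field. The first is a form of Kahn's characterization of full sheaves \cite{Ka} and of the containment condition of \cite{FR}. The second reflects the fact that $B$ is Reid's cohomological cycle, see \cite[Chapter 4]{Re} and \cite{OWY}.

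\begin{lem}\label{lem:lift}
Consider an exact sequence
\[
0\to V^{\vee}\to\OO_{Y}^{n}\to\CC\to0,
\]
where $V$ is a vector bundle. The module $H^{0}(V)$ is reflexive if and only if, for every $\gamma\in H^{0}(\CC\otimes\omega_{Y})$, the restriction $\gamma|_{U}$ lies in the image of
\[
\omega^{\oplus n}=H^{0}(U,\omega_{Y}^{\oplus n})\to H^{0}(U,\CC\otimes\omega_{Y}).
\]
\end{lem}

\begin{proof}
For any bundle $V$, set $M=H^{0}(V)$ and $W=V^{\vee}\otimes\omega_{Y}$. Grothendieck duality \cite[VII.3.4]{Ha} gives
\[
R\Gamma(Y,W)\simeq\RHom_{A}(R\Gamma(Y,V),\omega).
\]
The module $H^{1}(V)$ has finite length, so $\Ext^{i}(H^{1}(V),\omega)=0$ for $i\neq2$. As in \cite{GI}, we obtain an exact sequence, functorial in $V$,
\begin{multline}
0\to H^{0}(W)\to\Hom(M,\omega)\to\Ext^{2}(H^{1}(V),\omega)\\
\to H^{1}(W)\to\Ext^{1}(M,\omega)\to0.\label{eq:duality}
\end{multline}
The restriction map $H^{1}(W)\to H^{1}(U,W)$ is the composition of the last surjection with the restriction
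\[
\Ext^{1}(M,\omega)\to\Ext_{U}^{1}(M|_{U},\omega|_{U})=H^{1}(U,W).
\]
The latter map is injective. Indeed, its kernel is a quotient of the first cohomology module of $R\Gamma_{\mm}\RHom(M,\omega)=\RHom(M,R\Gamma_{\mm}\omega)$. This module vanishes because $R\Gamma_{\mm}\omega$ is concentrated in degree two.

The torsion-free module $M$ is reflexive if and only if it has depth two, that is, if and only if $\Ext^{1}(M,\omega)=0$. Hence $M$ is reflexive if and only if the restriction $H^{1}(W)\to H^{1}(U,W)$ is zero.

Now consider the sequence $0\to W\to\omega_{Y}^{\oplus n}\to\CC\otimes\omega_{Y}\to0$. Since $H^{1}(\omega_{Y})=0$, every class of $H^{1}(W)$ is the coboundary of some $\gamma\in H^{0}(\CC\otimes\omega_{Y})$. This class vanishes on $U$ exactly when $\gamma|_{U}$ lifts to $H^{0}(U,\omega_{Y}^{\oplus n})$.
\end{proof}

\begin{lem}\label{lem:B}
The natural map $H^{1}(\OO_{Y}(-B))\to H^{1}(\OO_{Y})$ is zero. Moreover, $H^{1}(\OO_{Y})=0$ if and only if $B=0$.
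\end{lem}

\begin{proof}
For $V=\OO_{Y}$, the sequence (\ref{eq:duality}) reads
\[
0\to H^{0}(\omega_{Y})\to\omega\to\Ext^{2}(H^{1}(\OO_{Y}),\omega)\to0.
\]
The functor $\Ext^{2}(\cdot,\omega)$ is a duality on modules of finite length, so the second assertion follows.

For $V=\OO_{Y}(-B)$, the module $M$ is an ideal of finite colength. Therefore $\Hom(M,\omega)=\omega=H^{0}(\omega_{Y}(B))$, and (\ref{eq:duality}) shows that the map
\[
\omega\to\Ext^{2}(H^{1}(\OO_{Y}(-B)),\omega)
\]
is zero. By functoriality, it is the composition of the surjection above with the dual of $H^{1}(\OO_{Y}(-B))\to H^{1}(\OO_{Y})$. This dual map is thus zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We begin with property (\ref{p:necessary}). Let $r$ be the rank of $V$. Choose $r$ sections that form a basis of $V$ at the generic point of each exceptional curve, and at each point where two exceptional curves meet. Their determinant defines a horizontal divisor $D$. Dualizing, we get an exact sequence
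\[
0\to V^{\vee}\to\OO_{Y}^{r}\to\CC\to0
\]
in which $\CC$ has support $D$.

Suppose that $a(E)>0$ and that $\det V\cdot E=D\cdot E$ is not zero. Pick $y\in D\cap E$. No other exceptional curve passes through $y$. Hence every element of $\omega$ is a regular section of $\omega_{Y}$ near $y$, and it vanishes along $E$.

Let $\gamma\in H^{0}(\CC\otimes\omega_{Y})$. By Lemma \ref{lem:lift}, $\gamma$ agrees on $U$ with the image of some $\beta\in\omega^{\oplus r}$. By (\ref{eq:H}), it agrees with this image in a neighborhood of $y$ as well. Therefore
\[
\gamma_{y}\in\mm_{y}\cdot(\CC\otimes\omega_{Y})_{y}.
\]
The sections $\gamma$ generate $\CC\otimes\omega_{Y}$, so Nakayama's lemma gives $\CC_{y}=0$. This contradicts $y\in D$.

\medskip

We turn to property (\ref{p:rank}). The bundle $Q$ is globally generated, so it is full if and only if $H^{0}(Q)$ is reflexive. Lemma \ref{lem:lift}, applied to
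\[
0\to Q^{\vee}\to\OO_{Y}^{r+1}\to L\to0,
\]
shows that this is equivalent to (\ref{eq:adjoint}).

Now let $V$ be a globally generated bundle of rank $r$. Fix a finite system of generating sections, and consider $(r+1)$-tuples of linear combinations of them. The tuples that fail to generate $V$ at a given point form a subset of codimension two. Since $\dim F\leq1$ and $k$ is infinite, a general tuple with coefficients in $k$ generates $V$ at every point of $F$, hence on $Y$. The kernel of the resulting surjection $\OO_{Y}^{r+1}\to V$ is the line bundle $(\det V)^{-1}$. Thus $V$ is of the form $Q$.

\medskip

Next we prove property (\ref{p:sufficient}). Choose $s\in H^{0}(L)$ that vanishes neither at the generic point of an exceptional curve nor at a point of $\Sigma$. Its divisor $D$ is horizontal. For each component $E$ of $P$ we have $D\cdot E=L\cdot E=0$, so $D$ is disjoint from $P$. It follows that $\omega$ generates $\omega_{Y}(B)$ at every closed point of $D$, hence all along $D$.

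Let $\alpha\in H^{0}(L\otimes\omega_{Y})$. We have $L\otimes\omega_{Y}=L(-B)\otimes\omega_{Y}(B)$, and $D$ is affine. So we can write
\[
\alpha|_{D}=\sum_{i}f_{i}\cdot\beta_{i}|_{D},\qquad f_{i}\in H^{0}\left(L(-B)|_{D}\right),\quad\beta_{i}\in\omega.
\]
Multiplication by the canonical section of $\OO_{Y}(B)$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0 & \to & \OO_{Y}(-B) & \xrightarrow{\ s\ } & L(-B) & \to & L(-B)|_{D} & \to & 0\\
 &  & \downarrow &  & \downarrow &  & \downarrow\\
0 & \to & \OO_{Y} & \xrightarrow{\ s\ } & L & \to & L|_{D} & \to & 0.
\end{array}
\]
Consider the image of $f_{i}$ in $H^{0}(L|_{D})$. Its coboundary in $H^{1}(\OO_{Y})$ comes from $H^{1}(\OO_{Y}(-B))$, so it is zero by Lemma \ref{lem:B}. This image therefore extends to a section $t_{i}\in H^{0}(L)$.

The difference $\alpha-\sum t_{i}\beta_{i}$ is a section of $L\otimes\omega_{Y}(B)$ that vanishes on $D$. It is thus equal to $s\beta$ with $\beta\in H^{0}(\omega_{Y}(B))=\omega$. We conclude that
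\[
\alpha=s\beta+\sum_{i}t_{i}\beta_{i}\in H^{0}(L)\cdot\omega.
\]

\medskip

For property (\ref{p:minimal}), we first show that on any resolution
\begin{equation}
K\cdot P\leq P^{2}.\label{eq:KP}
\end{equation}
Consider the line bundle $V=\omega_{Y}(B-P)$. The module $H^{0}(V)=\omega$ is reflexive and generates $V$ outside $\Sigma$. Hence $V$ has a section whose divisor $D$ is horizontal, and we may apply Lemma \ref{lem:lift} to
\[
0\to V^{\vee}\to\OO_{Y}\to\OO_{D}\to0.
\]
It says that every $\gamma\in H^{0}(\omega_{Y}|_{D})$ agrees on $U$ with the restriction of some $\beta\in\omega$. Let $b$ be the canonical section of $\OO_{Y}(B)$. By (\ref{eq:H}), we have
\[
b\gamma=\beta|_{D}\quad\textup{in }H^{0}\left(\omega_{Y}(B)|_{D}\right).
\]
As a section of $\omega_{Y}(B)$, the form $\beta$ vanishes on the scheme $P$. So $b\gamma$ vanishes on the scheme $D\cap P$. The sections $\gamma$ generate $\omega_{Y}|_{D}$, so $b$ itself vanishes on $D\cap P$. In other words, there is an inclusion of finite schemes
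\[
D\cap P\subset B\cap P.
\]
Comparing lengths, we get $D\cdot P\leq B\cdot P$. Since $D$ is linearly equivalent to $K+B-P$, this is (\ref{eq:KP}).

If $P\neq0$, then $P^{2}<0$ and (\ref{eq:KP}) forces $K\cdot P<0$. This is impossible on the minimal resolution, so $P=0$ there.

On the minimal resolution, property (\ref{p:sufficient}) therefore applies to every globally generated $L$. Choose $L$ such that $L\otimes\omega_{Y}$ is globally generated too. We obtain $L\otimes\omega_{Y}\subset L\otimes(\omega\cdot\OO_{Y})$, that is, $\omega_{Y}\subset\omega\cdot\OO_{Y}$.

\medskip

Finally, we prove property (\ref{p:chern}). A full sheaf of rank $r$ has $r$ sections that form a basis at the generic points of the exceptional curves. Their determinant defines a horizontal divisor.

For the converse, we use the construction of \cite{AV,Wu}. Let $D\neq0$ be horizontal, and let $g_{1},\dots,g_{r}$ generate the finite $A$-module $H^{0}(\OO_{D})$. They define an exact sequence
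\[
0\to V^{\vee}\to\OO_{Y}^{r}\to\OO_{D}\to0.
\]
Since $\OO_{D}$ has projective dimension one, $V$ is a vector bundle, and $\det V=\OO_{Y}(D)$. It is generated by its global sections on $U$ and outside $D$, hence outside a finite set.

Let $\gamma\in H^{0}(\omega_{Y}|_{D})$. By property (\ref{p:minimal}), $b\gamma$ is a section of the $\OO_{D}$-submodule of $\omega_{Y}(B)|_{D}$ generated by $\omega$. As $D$ is affine, we can write $b\gamma=\sum g_{i}\cdot\beta_{i}|_{D}$ with $\beta_{i}\in\omega$. By Lemma \ref{lem:lift}, $H^{0}(V)$ is reflexive, so $V$ is full.
\end{proof}

\section{Blow-ups of reflexive sheaves.}\label{sec:blow}

In this section, $X$ is either a normal quasi-projective variety over an algebraically closed field, or the spectrum of a ring $A$ as in Section \ref{sec:full}. For a point $x\in X$ and a modification $Z\to X$, we set
\[
Z_{x}=Z\times_{X}\Spec\OO_{X,x}.
\]
If $x$ has codimension two, Section \ref{sec:full} applies to $\OO_{X,x}$. The prime divisors of a normal modification $Z$ with center $x$ then correspond to the exceptional curves of $Z_{x}$.

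Let $\II$ be a torsion-free coherent sheaf of rank one on $X$, and let $\nu:Y\to X$ be its normalized blow-up. The line bundle $\II\OO_{Y}=\nu^{*}\II/\textup{torsion}$ is ample over $X$. The exceptional prime divisors of $\nu$ are the \emph{Rees divisors} of $\II$. The sheaf $\II$ is \emph{complete} if $\II=\nu_{*}(\II\OO_{Y})$.

\subsection{Divisors over a point of codimension two.}

The following statement needs no assumption on the characteristic.

\begin{prop}\label{prop:necessary}
Let $M$ be a reflexive sheaf on $X$, and let $Y$ be the normalization of $\Bl_{M}X$. If $E$ is a prime divisor of $Y$ whose center has codimension two, then $a(E)\leq0$.
\end{prop}

\begin{proof}
Blow-ups and normalization commute with localization. We may thus assume that $X=\Spec A$ and that $E$ is an exceptional curve. Let $\mu:Z\to X$ be a resolution that dominates $Y$. The sheaf $V=\mu^{*}M/\textup{torsion}$ is locally free and globally generated. It is equal to $(\mu^{*}M)^{\vee\vee}$, so it is full.

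Its determinant $\Vert M\Vert\OO_{Z}$ is the pull-back of an ample line bundle on $Y$. It therefore has positive degree on the strict transform of $E$. Theorem \ref{thm:local}(\ref{p:necessary}) gives $a(E)\leq0$.
\end{proof}

For instance, in positive characteristic the Frobenius direct images of $\OO_{X}$ are reflexive. The proposition thus applies to all the $F$-blowups studied in \cite{HSY}.

\subsection{The dual of a syzygy sheaf.}

The converse is given by an explicit sheaf.

\begin{thm}\label{thm:norm}
Assume that $X$ has dimension two or is a variety of characteristic zero. Let $\II$ be a complete torsion-free sheaf of rank one on $X$. The following conditions are equivalent.
\begin{enumerate}
\item $\II$ is isomorphic to the norm of a reflexive sheaf.
\item Every Rees divisor $E$ of $\II$ whose center has codimension two satisfies $a(E)\leq0$.
\end{enumerate}
If they hold, then for any exact sequence
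\[
0\to\SSS\to\EE\to\II\to0
\]
with $\EE$ locally free of rank at least two, we have
\[
\Vert\SSS^{\vee}\oplus\det\EE\Vert\simeq\II.
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:necessary} shows that (1) implies (2). Assume (2). A sequence as in the statement exists because $X$ is quasi-projective or affine. Let $r+1$ be the rank of $\EE$.

Let $Y$ be the normalized blow-up of $\II$, and let $\mu:Z\to X$ be a resolution that dominates $Y$ \cite{Hi,Li}. Set $L=\II\OO_{Z}$. Since $Y$ is normal and $\II$ is complete, we have $\mu_{*}L=\II$. Dualizing the surjection $\mu^{*}\EE\to L$, we get an exact sequence of vector bundles
\begin{equation}
0\to L^{-1}\to\mu^{*}\EE^{\vee}\to Q\to0.\label{eq:Q}
\end{equation}
Set $M=\mu_{*}Q$. It is torsion-free of rank $r$.

We first compute its norm. Since $\det Q=L\otimes\mu^{*}\det\EE^{\vee}$, there are natural maps
\[
\EE\otimes\det\EE^{\vee}=\bigwedge\nolimits^{r}\EE^{\vee}\to\bigwedge\nolimits^{r}M\to\mu_{*}\det Q=\II\otimes\det\EE^{\vee}.
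\]
Their composition is induced by $\EE\to\II$, so it is surjective. The second map is therefore surjective, and its kernel is the torsion subsheaf. Hence
\begin{equation}
\Vert M\Vert\simeq\II\otimes\det\EE^{\vee}.\label{eq:norm}
\end{equation}

We now show that $M$ is reflexive. As $X$ is normal, it is enough to check that $M_{x}$ has depth at least two at every point $x$ of codimension $c\geq2$.

Suppose that $c=2$. Then $Z_{x}$ is a resolution of $\Spec\OO_{X,x}$, and $L$ is globally generated on it. An exceptional curve on which $L$ has positive degree is not contracted in $Y_{x}$. It is thus a Rees divisor of $\II$ with center $x$, and it satisfies $a(E)\leq0$ by assumption. Theorem \ref{thm:local}(\ref{p:sufficient}) gives
\[
H^{0}(Z_{x},L\otimes\omega_{Z_{x}})\subset\II_{x}\cdot\omega_{X,x}.
\]
A basis of $\EE_{x}$ maps to a system of generators $s_{0},\dots,s_{r}$ of $\II_{x}$, and the inclusion above is (\ref{eq:adjoint}) for this system. By Theorem \ref{thm:local}(\ref{p:rank}), the module $M_{x}=H^{0}(Z_{x},Q)$ is reflexive.

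Suppose that $c\geq3$. The characteristic is then zero. Let $F$ be the closed fibre of $Z_{x}$. For a line bundle $N$ on $Z$, the local cohomology module $H_{F}^{j}(Z_{x},N^{-1})$ is the Matlis dual of
\[
\left(R^{c-j}\mu_{*}(N\otimes\omega_{Z})\right)_{x},
\]
see \cite[p.~188]{Li}. Since $\mu$ is birational, the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} states that $R^{i}\mu_{*}(N\otimes\omega_{Z})=0$ for $i>0$ whenever $N$ is $\mu$-nef. Applying this to $N=\OO_{Z}$ and to $N=L$, we get
\[
H_{F}^{1}(Z_{x},\OO_{Z})=0\qquad\textup{and}\qquad H_{F}^{2}(Z_{x},L^{-1})=0.
\]
The bundle $\mu^{*}\EE^{\vee}$ is trivial on $Z_{x}$, so (\ref{eq:Q}) yields $H_{F}^{1}(Z_{x},Q)=0$. Consequently
\[
M_{x}=H^{0}(Z_{x},Q)=H^{0}(Z_{x}\setminus F,Q)=H^{0}(\Spec\OO_{X,x}\setminus\{x\},M),
\]
which means that $M_{x}$ has depth at least two.

Thus $M$ is reflexive. The morphism $\mu$ is an isomorphism outside a closed subset of codimension at least two in $X$, and there $Q=\SSS^{\vee}$. Two reflexive sheaves that agree outside such a subset are isomorphic, so $M\simeq\SSS^{\vee}$. Finally, (\ref{eq:norm}) gives $\Vert M\oplus\det\EE\Vert\simeq\II$.
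\end{proof}

\subsection{Proof of the main theorem.}

The argument applies both to the varieties of the statement and to $X=\Spec A$.

Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:necessary}. Assume that $\pi:Y\to X$ satisfies (3). Let $\mathcal{L}$ be a $\pi$-ample line bundle. After replacing it by a power, the algebra $\bigoplus_{n}\pi_{*}\mathcal{L}^{n}$ is generated in degree one. Then $Y$ is the blow-up of $\II=\pi_{*}\mathcal{L}$, and $\II\OO_{Y}=\mathcal{L}$. Since $Y$ is normal, $\II$ is complete and its Rees divisors are the exceptional divisors of $\pi$. Theorem \ref{thm:norm} provides a reflexive sheaf $M$ with $\Vert M\Vert\simeq\II$. Hence $Y=\Bl_{M}X$, which is (1).

In dimension two, the minimal resolution satisfies (3) by Theorem \ref{thm:local}(\ref{p:minimal}). It remains to find a resolution that satisfies (3) in higher dimension and in characteristic zero.

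Let $x_{1},\dots,x_{m}$ be the singular points of $X$ of codimension two. They are finite in number because $X$ is normal. By negative definiteness, the minimal resolution of $\Spec\OO_{X,x_{i}}$ carries an anti-ample exceptional divisor. It is therefore the blow-up of an ideal that is primary to the maximal ideal. Extend this ideal to an ideal sheaf $\mathcal{J}_{i}$ whose zero set is the closure of $x_{i}$.

Let $X'$ be the blow-up of $\mathcal{J}_{1}\cdots\mathcal{J}_{m}$. It is regular above every point of $X$ of codimension at most two. By \cite{Hi}, there is a projective resolution $Y\to X'$ that is an isomorphism over the regular locus of $X'$. For each $x\in X$ of codimension two, $Y_{x}=X'_{x}$ is then the minimal resolution of $\Spec\OO_{X,x}$. By Theorem \ref{thm:local}(\ref{p:minimal}), $Y$ satisfies (3).\qed

\subsection{The divisors attached to a surface singularity.}

Let $A$ be as in Section \ref{sec:full}. We say that an exceptional prime divisor over $\Spec A$ is \emph{extracted} if it appears on the normalized blow-up of some reflexive $A$-module. The next statement describes these divisors. It applies in particular to complex germs, whose local rings are henselian.

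\begin{cor}\label{cor:divisors}
\leavevmode
\begin{enumerate}
\item If $A$ is henselian, a divisor $E$ is extracted if and only if $a(E)\leq0$. In that case, there is a reflexive module whose blow-up is normal and has $E$ as its only exceptional divisor.
\item For any $A$, the set of extracted divisors is finite if and only if $A$ has a rational singularity. In particular, if $A$ is not rational, no modification dominates the blow-ups of all the reflexive modules.
\end{enumerate}
\end{cor}

\begin{proof}
An extracted divisor satisfies $a(E)\leq0$ by Proposition \ref{prop:necessary}. Conversely, by the main theorem, the first assertion follows once we find a normal modification whose only exceptional divisor is $E$.

Let $Y$ be a resolution on which $E$ appears. Take a closed point $y\in E$ that lies on no other exceptional curve, and an integral horizontal divisor $D$ through $y$. Since $A$ is henselian, $D$ is local, so it meets $F$ only at $y$. As $D$ is affine, the maps
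\[
H^{1}(\OO_{Y}((n-1)D))\to H^{1}(\OO_{Y}(nD))
\]
are surjective. These modules have finite length, so the maps are bijective for large $n$. Then every section of $\OO_{Y}(nD)|_{D}$ extends to $Y$, and $\OO_{Y}(nD)$ is globally generated. Its degree is positive on $E$ and zero on the other exceptional curves. The normalized blow-up of $H^{0}(\OO_{Y}(nD))$ is the required modification.

For the second assertion, let $Y$ be the minimal resolution, so that $P=0$. Suppose that $A$ is rational. Then $B=0$ by Lemma \ref{lem:B}, and every element of $\omega$ is regular on $Y$. Since $Y$ is regular, such a form vanishes along every divisor that is exceptional over $Y$. Only the curves of $Y$ can thus be extracted.

Suppose that $A$ is not rational. Then $B$ has a component $E$, and $a(E)<0$. Let $y\notin\Sigma$ be a closed point at which $E$ is regular and meets no other exceptional curve. The blow-up of $Y$ at $y$ creates a curve $E_{y}$ with
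\[
a(E_{y})=a(E)+1\leq0.
\]
By the main theorem, this new resolution is the blow-up of a reflexive module, so $E_{y}$ is extracted. There are infinitely many such points $y$.
\end{proof}

\section{Examples}\label{sec:ex}

The ground field is now $\mathbb{C}$.

\begin{example}[\emph{The cone over a smooth plane curve}]
Let $A=\mathbb{C}\{x,y,z\}/(f)$, where $f$ is homogeneous of degree $d$ and defines a smooth plane curve. The blow-up of $\mm$ is a resolution with a single exceptional curve $E$, and
\[
a(E)=2-d.
\]
According to Theorem \ref{thm:norm}, $\mm$ is the norm of a reflexive module exactly when $d\geq2$.

This can be checked by hand. Write $f=xg_{1}+yg_{2}+zg_{3}$. The module $S$ of relations between $x$, $y$ and $z$ is generated by
\[
(0,z,-y),\quad(-z,0,x),\quad(y,-x,0),\quad(g_{1},g_{2},g_{3}).
\]
It is reflexive of rank two with trivial determinant, so $S^{\vee}\simeq S$. Up to sign, the six cross products of these vectors are the multiples of $(x,y,z)$ by $x,y,z,g_{1},g_{2},g_{3}$. Therefore
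\[
\Vert S^{\vee}\Vert\simeq(x,y,z,g_{1},g_{2},g_{3}).
\]
This ideal is $\mm$ if $d\geq2$, and it is $A$ if $d=1$. For $d\geq3$, the discrepancy of $E$ is negative, so $E$ is not one of the divisors attached to special modules in \cite{FR}.
\end{example}

\begin{example}[\emph{All the extracted divisors of a cubic cone}]
Take $d=3$ in the previous example, so that $a(E)=-1$. Let $p\in E$, and let $(u,t)$ be local coordinates at $p$ with $E=\{u=0\}$. A generator of $\omega$ is a unit times $\frac{du}{u}\wedge dt$. For a divisor $G$ above $p$, we get
\[
a(G)=\ord_{G}\left(\frac{du}{u}\wedge\frac{dt}{t}\right)+\ord_{G}(t).
\]
The first term is at least $-1$, with equality if and only if $\ord_{G}$ is a monomial valuation in $(u,t)$. The second term is at least $1$. By Corollary \ref{cor:divisors}, the extracted divisors are thus $E$ and the monomial valuations
\[
\ord(u)=n,\qquad\ord(t)=1,
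\]
where $p\in E$ and $n\geq1$ are arbitrary.
\end{example}

\begin{example}[\emph{The numerical discrepancy is not the right invariant}]\label{ex:rational}
Consider a singularity whose minimal resolution consists of a smooth rational curve $E_{0}$ of self-intersection $-5$, met transversally by five disjoint smooth rational curves $E_{1},\dots,E_{5}$ of self-intersection $-3$. The fundamental cycle is reduced, so the singularity is rational. The adjunction formula gives
\[
K\equiv-\frac{7}{5}E_{0}-\frac{4}{5}\left(E_{1}+\cdots+E_{5}\right).
\]
Let $G$ be the curve obtained by blowing up a general point of $E_{0}$. Its numerical discrepancy is $-\frac{2}{5}$. On the other hand, $B=P=0$ on the minimal resolution, so $a(G)=1$. Hence $G$ is not extracted, in agreement with \cite{GI}.
\end{example}

\begin{example}[\emph{The role of the codimension}]
The blow-up of the origin in $\mathbb{C}^{n}$ has an exceptional divisor with $a(E)=n-1$. For $n=2$, it is not the blow-up of a reflexive sheaf. For $n\geq3$, condition (3) of the main theorem is empty. Theorem \ref{thm:norm} then yields the reflexive sheaf $M$ defined by
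\[
0\to\OO\xrightarrow{(x_{1},\dots,x_{n})}\OO^{n}\to M\to0,
\]
whose norm is the ideal of the origin.

More generally, let $X$ be a normal quasi-projective variety that is smooth in codimension two. Every exceptional divisor whose center has codimension two then satisfies $a(E)>0$. A normal modification of $X$ is therefore the blow-up of a reflexive sheaf if and only if it is an isomorphism outside a closed subset of $X$ of codimension at least three.
\end{example}

\end{document}
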